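\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ext}{{\textstyle\bigwedge}^{\!n}}

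\title[Localized wavelet bases for real dilation matrices]{Deformations and the existence of localized wavelet bases for real dilation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension $n$, the real expansive matrices $A$ for which $L^2(\R^n)$ has a wavelet Riesz basis with dilation $A$, integer translations and finitely many well-localized generators. Such a basis exists if and only if the fundamental class of $\Z^n$ has finite order in a group of coinvariants attached to $A$. The generators can then be chosen smooth and compactly supported in either time or frequency. The obstruction is a Balian--Low theorem, proved by deforming the group of frequencies of the system. The construction uses a smooth form of scissors congruence. As applications, we show that dilation by the golden ratio admits such a basis exactly when $n$ is not divisible by $4$, and that in the plane every real number greater than $1$ is the determinant of a matrix that admits one.
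\end{abstract}

\maketitle

\section{Introduction}

Wavelet bases are nonredundant, and yet their elements can be localized in both time and frequency. Whether these two properties can coexist depends on the position of the dilation relative to the translation lattice. Let $A$ be a real $n\times n$ matrix that is \emph{expansive}, meaning that its eigenvalues have modulus greater than $1$. The \emph{wavelet system} generated by $\Psi=(\psi_1,\dots,\psi_L)$ in $L^2(\R^n)$ is
\[ \cW(\Psi,A)=\{\,|\det A|^{j/2}\psi_l(A^j\cdot-k): j\in\Z,\ k\in\Z^n,\ 1\le l\le L\,\}. \]
It is a \emph{Riesz basis} if it is the image of an orthonormal basis under a bounded invertible operator.

Dai, Larson and Speegle \cite{DLS} showed that every expansive matrix admits an orthonormal wavelet basis. Their generators have discontinuous Fourier transforms, and so are poorly localized in time. On the line, Auscher \cite{Au92} constructed Schwartz wavelets for all rational dilations. Daubechies \cite{Da} asked whether an irrational dilation can admit a well-localized orthonormal wavelet. After a partial answer by Chui and Shi \cite{CS}, Bownik \cite{Bo03} showed that it cannot; see also \cite{BS}. For matrices, Bownik and Rzeszotnik \cite[Problem 3.4]{BR} ask which expansive dilations admit well-localized orthonormal wavelets, with any finite number of generators. The strongest published result in this direction is the following.

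\begin{theorem}[Bownik \cite{Bo26}]\label{thm:bownik}
If $A$ is expansive and has rational entries, then there is an orthonormal wavelet basis with dilation $A$ whose generators have smooth, compactly supported Fourier transforms. Conversely, a well-localized orthonormal wavelet that is associated with a multiresolution analysis can exist only if $A$ has rational entries.
\end{theorem}

The nonexistence results just quoted all depend on orthogonality. In this paper we solve the problem of Bownik and Rzeszotnik for Riesz bases, in every dimension and without assuming a multiresolution analysis. Our notion of a \emph{well-localized} function is given in Section~\ref{sec:systems}. It asks only for continuity and mild decay of the Fourier transform, and it covers all Schwartz generators.

To state the answer, put $B=A^T$ and let
\[ \Gamma=\sum_{j\in\Z}B^j\Z^n\subseteq\R^n \]
be the \emph{frequency group} of $A$. We regard $\Gamma$ as an abstract abelian group, whose rank usually exceeds $n$, and form its exterior power $\ext\Gamma$ over $\Z$. Set
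\[ B_*=\sgn(\det B)\,\ext B,\qquad H(A)=\ext\Gamma\big/(B_*-1)\ext\Gamma,\qquad \omega=e_1\wedge\dots\wedge e_n, \]
where $e_1,\dots,e_n$ is the standard basis of $\Z^n$.

\begin{theorem}[cf.\ Proposition \ref{prop:approx}, Theorems \ref{thm:blt} and \ref{thm:existence}]\label{thm:main}
For a real expansive matrix $A$, the following are equivalent:
\begin{enumerate}
\item $\cW(\Psi,A)$ is a Riesz basis for $L^2(\R^n)$ for some finite family $\Psi$ of well-localized functions.
\item The same holds with $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$ for all $\psi\in\Psi$.
\item The same holds with $\psi\in C_c^\infty(\R^n)$ for all $\psi\in\Psi$.
\item The class of $\omega$ in $H(A)$ has finite order.
\end{enumerate}
Moreover, the number of generators in \textup{(i)} is always a multiple of this order.
\end{theorem}

If $A$ has integer entries, the order is the familiar number $|\det A|-1$. In general the criterion is not a condition on $\det A$ alone. For $n\ge2$ it fails for some algebraic matrices and holds for some transcendental ones. Say that $A$ is \emph{admissible} if it satisfies the conditions of Theorem~\ref{thm:main}.

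\begin{theorem}[cf.\ Section \ref{sec:examples}]\label{thm:examples}
The following hold:
\begin{enumerate}
\item An expansive matrix $\diag(a_1,\dots,a_n)$ is admissible if and only if all $a_i$ are algebraic and no choice of Galois conjugates $a_i'$ of $a_i$ satisfies $a_1'\cdots a_n'=\sgn(a_1\cdots a_n)$.
\item Every real matrix that is similar to a rational expansive matrix is admissible.
\item Almost every expansive matrix is inadmissible.
\item For every real $d>1$, some admissible $2\times2$ matrix has determinant $d$.
\end{enumerate}
\end{theorem}

\subsection*{The Balian--Low theorem}

The necessity of condition (iv) in Theorem~\ref{thm:main} is a statement of Balian--Low type. Its proof follows the deformation method of Feichtinger and Kaiblinger \cite{FK}, in the form developed by Enstad, Jakobsen, Luef and Omland \cite{EJLO} for locally compact abelian groups. There one shows that a well-localized Gabor frame survives small deformations of its lattice. When these deformations can change the volume, the density theorem rules out the critical density. Enstad and van Velthoven \cite{EvV} recently used a deformation of the representation to the same end.

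Wavelet systems have no critical density, so deforming $\Z^n$ alone gives nothing. We deform the inclusion $\Gamma\to\R^n$ instead. This moves the lattices $B^j\Z^n$ against each other, as far as the relations between them permit. The projection onto the negative scales, also studied by Lemari\'e-Rieusset \cite{LR} and Auscher \cite{Au95}, survives small deformations. For rational deformations its dimension obeys a density theorem, and this forces the dimension to be given by an element of $\ext\Gamma$. Comparing two consecutive scales then yields the obstruction. The undeformed statement about the dimension is a form of gap labelling \cite{BLT}. Its polynomial dependence on the deformation parallels Elliott's formula for noncommutative tori \cite{El}.

\subsection*{The construction}

The group $H(A)$ records invariants of the kind used by Dehn \cite{De} and in the theory of translational scissors congruence \cite{Sah}. When $\omega$ has finite order, we cut and reassemble smooth projections to obtain an orthonormal basis that is invariant under dilations but not under translations. A grouping argument of Cuntz \cite{Cu} provides the necessary cancellation. The failure of translation invariance can be confined to a set of small measure in frequency. We remove it by a variant of Higman's linearization trick \cite{Hi}, which preserves invertibility but not orthogonality.

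We point out two limits of our results. For orthonormal bases, Theorem~\ref{thm:main} gives a necessary condition, but not a characterization. We also do not determine the least number of generators. Generators are allowed to be complex-valued throughout.

Section~\ref{sec:systems} fixes notation and reduces the problem to band-limited generators. Section~\ref{sec:deformation} contains the deformation results, and Section~\ref{sec:blt} derives the obstruction from them. The construction is carried out in Section~\ref{sec:existence}. In Section~\ref{sec:examples} we apply the criterion to specific classes of matrices.

\section{Wavelet systems and their operator algebras}\label{sec:systems}

Throughout, $A$ is a real expansive matrix and $B=A^T$. The matrix $B^{-1}$ is a strict contraction for the norm $(\sum_{j\ge0}|B^{-j}\xi|^2)^{1/2}$. Hence there is an open ellipsoid $\Omega$ centred at $0$ with $\overline\Omega\subseteq B\Omega$. After a small perturbation we may assume that $\Omega$ is the image of the unit ball under a rational matrix. The \emph{shells} $\Omega_m=B^{m+1}\Omega\setminus B^m\Omega$, $m\in\Z$, partition $\R^n\setminus\{0\}$. For a function $h$ on $\R^n$, put
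\[ \|h\|_A=\sum_{m\in\Z}\big(1+|\det A|^m\big)^{1/2}\sup_{\Omega_m}|h|. \]
We call $\psi\in L^2(\R^n)$ \emph{well-localized} if $\widehat\psi(\xi)=\int\psi(x)e^{-2\pi ix\cdot\xi}\,dx$ is continuous on $\R^n\setminus\{0\}$ and $\|\widehat\psi\|_A<\infty$.

The norm $\|\widehat\psi\|_A$ is finite and continuous on the space of Schwartz functions of mean zero. A Schwartz generator of a Riesz basis automatically has mean zero. Indeed, testing the upper frame bound on functions whose Fourier transforms concentrate at $\xi\neq0$ shows that $\sum_j|\widehat\psi(B^j\xi)|^2<\infty$.

\subsection{Synthesis operators}

We work on the Fourier side, with the unitary operators
\[ U_\gamma f(\xi)=f(\xi-\gamma),\qquad Df(\xi)=|\det B|^{-1/2}f(B^{-1}\xi) \]
on $L^2(\R^n)$. Bounded functions act by multiplication. Let $E=L^2(\R^n/\Z^n)$, whose elements we view as periodic functions. For an operator $Y\colon E^L\to L^2(\R^n)$, define
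\[ Y^\infty\colon\ell^2(\Z;E^L)\to L^2(\R^n),\qquad Y^\infty c=\sum_{j\in\Z}D^jYc_j. \]
Let $Y_\Psi c=\sum_l\widehat{\psi_l}\,c_l$. Then $Y_\Psi^\infty$ maps the orthonormal basis formed by the characters $e^{-2\pi ik\cdot\xi}$ to the Fourier transforms of the elements of $\cW(\Psi,A)$. So $\cW(\Psi,A)$ is a Riesz basis if and only if $Y_\Psi^\infty$ is bounded and invertible.

\begin{lemma}\label{lem:bessel}
There is a constant $C$ such that every operator $Yc=h\,U_\gamma c$ on $E$ satisfies $\|Y^\infty\|\le C\|h\|_A$.
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that $h$ vanishes outside one shell $\Omega_m$. The ranges of the operators $D^jY$ are then orthogonal, so $\|Y^\infty\|=\|Y\|$. Moreover, $\|Y\|^2$ is at most $\sup|h|^2$ times the largest number of points that a coset of $\Z^n$ has in $B^{m+1}\Omega$. This number is bounded for $m<0$. For $m\ge0$ the set $B^{m+1}\Omega+[0,1]^n$ lies in a fixed multiple of $B^{m+1}\Omega$, so the number is $O(|\det A|^m)$.
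\end{proof}

\begin{proposition}\label{prop:approx}
Conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main} are equivalent, with the same number of generators.
\end{proposition}

\begin{proof}
Generators as in (ii) or (iii) are well-localized. Conversely, cutting off smoothly and then mollifying shows that $C_c^\infty(\R^n\setminus\{0\})$ is $\|\cdot\|_A$-dense among the Fourier transforms of well-localized functions. A Schwartz function of mean zero is in turn a limit, in the Schwartz topology, of functions of mean zero in $C_c^\infty(\R^n)$. Since invertibility is an open condition, Lemma~\ref{lem:bessel} gives the result.
\end{proof}

We call $Y\colon E^L\to L^2(\R^n)$ \emph{elementary} if it is a finite sum of terms $c\mapsto h\,U_\gamma c_l$ with $h\in C_c^\infty(\R^n\setminus\{0\})$ and $\gamma\in\R^n$. It is \emph{rational} if all the $\gamma$ can be taken in $\Q^n$.

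\begin{lemma}\label{lem:rational}
If $Y^\infty$ is invertible for some rational $Y$, then condition \textup{(ii)} of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Write $Yc=\sum_{l,\gamma}h_{l,\gamma}U_\gamma c_l$, and choose $M\in\N$ with $M\gamma\in\Z^n$ for all $\gamma$ that occur. Let $r\in\{0,\dots,M-1\}^n$ and $k\in\Z^n$. Then $Y$ maps the character $e^{-2\pi i(r+Mk)\cdot\xi}$ in the $l$-th component to
\[ e^{-2\pi iMk\cdot\xi}\,\widehat{\psi_{l,r}}(\xi),\qquad\text{where}\quad \widehat{\psi_{l,r}}(\xi)=\sum_\gamma h_{l,\gamma}(\xi)e^{-2\pi ir\cdot(\xi-\gamma)}. \]
So the $\psi_{l,r}$ generate a wavelet Riesz basis with translation lattice $M\Z^n$. The substitution $x\mapsto Mx$ commutes with $A$ and turns this lattice into $\Z^n$.
\end{proof}

\subsection{Algebras of translations and dilations}

For a subgroup $G\subseteq\R^n$, let $\cA(G)$ be the $*$-algebra of finite sums $\sum_{\gamma\in G}h_\gamma U_\gamma$ with $h_\gamma\in C_c^\infty(\R^n)$. If $BG=G$, conjugation by $D$ preserves $\cA(G)$, and the finite sums $\sum_mx_mD^m$ with $x_m\in\cA(G)$ form a $*$-algebra $\cB(G)$. Its elements can be written as $\sum_gh_gV_g$. Here $g$ runs through the affine maps $\xi\mapsto B^m\xi+\gamma$, and $V_g=U_\gamma D^m$.

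Two distinct affine maps agree only on a nowhere dense set. Testing on narrow bump functions therefore shows that if $\one_Ox=0$ for an open set $O$, then all coefficients $h_g$ of $x$ vanish on $O$. In particular, the coefficients are unique.

\section{Deformation results}\label{sec:deformation}

In this section and the next, $\cA=\cA(\Gamma)$, and $\cC$ is the closure of $\cA$ in the operator norm. We give $\Hom(\Gamma,\R^n)$ the topology of pointwise convergence and denote the inclusion by $\iota$. Since $\R^n$ is divisible, every homomorphism from a subgroup of $\Gamma$ to $\R^n$ extends to $\Gamma$.

\subsection{Continuity of the deformation}

Write $b\in\cA$ in the symmetric form $b=\sum_\gamma U_{\gamma/2}b_\gamma U_{\gamma/2}$. For $\varphi\in\Hom(\Gamma,\R^n)$ and $\xi\in\R^n$, define an operator $b^\varphi(\xi)$ on $\ell^2(\Gamma)$ by
\begin{equation}\label{eq:deform}
 b^\varphi(\xi)_{\alpha,\beta}=b_{\alpha-\beta}\big(\xi+\tfrac12\varphi(\alpha+\beta)\big).
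\end{equation}
This field of operators is \emph{$\varphi$-covariant}, in the sense that $x(\xi)_{\alpha+\gamma,\beta+\gamma}=x(\xi+\varphi\gamma)_{\alpha,\beta}$. The bounded, weakly Borel, $\varphi$-covariant fields form a $C^*$-algebra under the norm $\sup_\xi\|x(\xi)\|$. On its positive elements we set
\[ \tau(x)=\int_{\R^n}x(\xi)_{0,0}\,d\xi. \]
Covariance gives $\tau(x^*x)=\tau(xx^*)$. Projections at distance less than $1$ are unitarily equivalent, and hence have the same trace.

Let $\Gamma_0\cong\Z^r$ be a finitely generated subgroup of $\Gamma$ that contains $\Z^n$ and all $\gamma$ with $b_\gamma\ne0$. Then $b^\varphi(\xi)$ is block diagonal over the cosets of $\Gamma_0$. By covariance, norms and traces can be computed on $\ell^2(\Gamma_0)$, and they depend only on $\varphi|_{\Gamma_0}$.

\begin{lemma}\label{lem:continuity}
Let $b,c\in\cA$. The map $b\mapsto b^\varphi$ is linear, preserves adjoints, and satisfies $\|b^\varphi\|\le\sum_\gamma\|b_\gamma\|_\infty$. Moreover, $b^\iota c^\iota=(bc)^\iota$, and
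\[ \lim_{\varphi\to\iota}\|b^\varphi c^\varphi-(bc)^\varphi\|=0,\qquad \limsup_{\varphi\to\iota}\|b^\varphi\|\le\|b\|. \]
\end{lemma}

\begin{proof}
The first assertions are immediate. The product $b^\varphi c^\varphi$ has the form \eqref{eq:deform} with coefficients
\[ \sum_{\gamma'+\gamma''=\gamma}b_{\gamma'}\big(\cdot+\tfrac12\varphi\gamma''\big)\,c_{\gamma''}\big(\cdot-\tfrac12\varphi\gamma'\big). \]
These equal $(bc)_\gamma$ for $\varphi=\iota$, and converge uniformly to $(bc)_\gamma$ as $\varphi\to\iota$.

For the last assertion, let $Q=\{1,\dots,m\}^r\subseteq\Gamma_0$ and $x=b^\varphi(\xi)$. The operator $x'=|Q|^{-1}\sum_\alpha\one_{Q+\alpha}\,x\,\one_{Q+\alpha}$ arises from $x$ by multiplying the entry $(\alpha,\beta)$ by $|Q\cap(Q+\alpha-\beta)|/|Q|$. Hence $\|x-x'\|\le C_b/m$, where $C_b=\sum_\gamma|\gamma|_1\|b_\gamma\|_\infty$. By the Cauchy--Schwarz inequality, $\|x'\|\le\sup_\alpha\|\one_{Q+\alpha}x\one_{Q+\alpha}\|$. Using covariance, we get
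\[ \|b^\varphi\|\le\sup_\xi\|\one_Qb^\varphi(\xi)\one_Q\|+C_b/m. \]
As $\varphi\to\iota$, the finite matrix $\one_Qb^\varphi(\xi)\one_Q$ tends to $\one_Qb^\iota(\xi)\one_Q$ uniformly in $\xi$. The latter has norm at most $\|b\|$, as one sees by testing $b$ on combinations of narrow bumps at the distinct points $\xi+\alpha$, $\alpha\in Q$. Now let $m\to\infty$.
\end{proof}

Let $P\in\cC$ be a projection, and choose a self-adjoint $b\in\cA$ with $\|b-P\|<1/20$. Then $\|b^2-b\|<1/16$. By Lemma~\ref{lem:continuity}, the same inequality holds for $b^\varphi$ when $\varphi$ is near $\iota$. The spectrum of $b^\varphi$ then lies within $1/10$ of $\{0,1\}$, and we define
\[ p^\varphi=\one_{(1/2,\infty)}(b^\varphi),\qquad d_P(\varphi)=\tau(p^\varphi). \]
For $\xi$ outside a compact set, locally uniformly in $\varphi$, we have $b^\varphi(\xi)\delta_0=0$ and hence $p^\varphi(\xi)\delta_0=0$. So $d_P(\varphi)$ is finite.

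\begin{lemma}\label{lem:germ}
The germ of $d_P$ at $\iota$ is independent of $b$ and is constant along norm-continuous paths of projections in $\cC$. If $PP'=0$, then $d_{P+P'}=d_P+d_{P'}$ near $\iota$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:continuity}, two choices of $b$ give projections at distance at most $3/10$ for $\varphi$ near $\iota$. One choice of $b$ serves for all projections near $P$, so the germ is locally constant in $P$.

Now let $PP'=0$, and choose $b,b'$ very close to $P,P'$. For $\varphi$ near $\iota$, the quantities $\|p^\varphi-b^\varphi\|$, $\|p'^\varphi-b'^\varphi\|$ and $\|p^\varphi p'^\varphi\|$ are then as small as we wish. Functional calculus applied to $(1-p^\varphi)p'^\varphi(1-p^\varphi)$ gives a projection $p''\le1-p^\varphi$ close to $p'^\varphi$. The projection $p^\varphi+p''$ is close to $(b+b')^\varphi$, and its trace is $d_P(\varphi)+d_{P'}(\varphi)$.
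\end{proof}

\subsection{A density theorem}

Fix $P$, $b$ and $\Gamma_0\cong\Z^r$ as above, and identify $\Hom(\Gamma_0,\R^n)$ with the real $n\times r$ matrices. Let $\mathcal U$ be an open ball around $\iota$ on which $p^\varphi$ is defined and $\varphi(\Z^n)$ spans $\R^n$.

\begin{proposition}\label{prop:density}
The function $d_P$ is smooth on $\mathcal U$. If $\varphi\in\mathcal U$ has entries in $M^{-1}\Z$ for some $M\in\N$, then $d_P(\varphi)\in M^{-n}\Z$.
\end{proposition}

\begin{proof}
Write $x=b^\varphi(\xi)$ and $R=(z-x)^{-1}$ for $|z-1|=1/2$. Then $p^\varphi(\xi)$ is the contour integral of $R/2\pi i$. The matrix $(\bar z-x)(z-x)$ is banded, and its spectrum lies in a fixed compact subset of $(0,\infty)$. Expanding its inverse in a Neumann series, as in \cite{DMS}, gives $|R_{\alpha,\beta}|\le Ce^{-c|\alpha-\beta|}$ uniformly in $z$, $\xi$ and $\varphi$.

The derivatives of order $m$ of $x_{\alpha,\beta}$ with respect to $\varphi$ are bounded by $C_m(1+|\alpha|)^m$, and vanish outside a fixed band. By the resolvent identity and dominated convergence, the entries of $R$ are continuous and differentiable in $\varphi$, with $\partial R=R(\partial x)R$. Repeating this, each derivative of $R_{0,0}$ is an absolutely and uniformly convergent sum of products of such entries. Since $p^\varphi(\xi)_{0,0}$ has compact support in $\xi$, it follows that $d_P$ is smooth.

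Now let $\varphi$ have entries in $M^{-1}\Z$. Then $\Lambda=\varphi(\Gamma_0)$ is a lattice contained in $M^{-1}\Z^n$. We can write $\Gamma_0=\Lambda'\oplus K$, where $K=\ker\varphi$ and $\varphi$ maps $\Lambda'$ isomorphically onto $\Lambda$. The operator $b^\varphi(\xi)$ commutes with translations by $K$. The Fourier transform over $K$ decomposes it into matrices $b^\varphi(\xi,\kappa)$ on $\ell^2(\Lambda')$, with $\kappa\in\widehat K$.

Each of these matrices has finitely many nonzero entries. They depend continuously on $(\xi,\kappa)$ in norm, and their spectra avoid $1/2$. As $\R^n\times\widehat K$ is connected, their spectral projections for $(1/2,\infty)$ have a constant finite rank $\rho$. By covariance,
\[ \sum_{\lambda\in\Lambda}p^\varphi(\xi+\lambda)_{0,0}=\sum_{\alpha\in\Lambda'}p^\varphi(\xi)_{\alpha,\alpha}=\rho. \]
Integrating over $\R^n/\Lambda$ gives $d_P(\varphi)=\rho\vol(\R^n/\Lambda)\in M^{-n}\Z$.
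\end{proof}

For $\varphi\in\Hom(\Gamma,\R^n)$, define $\det_\varphi\colon\ext\Gamma\to\R$ by $\det_\varphi(\gamma_1\wedge\dots\wedge\gamma_n)=\det(\varphi\gamma_1,\dots,\varphi\gamma_n)$.

\begin{theorem}\label{thm:class}
For every projection $P\in\cC$ there is a unique $[P]\in\ext\Gamma$ such that $d_P(\varphi)=\det_\varphi[P]$ for all $\varphi$ near $\iota$. This class is constant along norm-continuous paths and additive on orthogonal projections. Moreover:
\begin{enumerate}
\item $[DPD^{-1}]=B_*[P]$.
\item If $P\in\cA(\Z^n)$, then $[P]=\tau(P^\iota)\,\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every partial derivative of $d_P$ of order $n$ is a limit of difference quotients with step $1/M$, taken at points with entries in $M^{-1}\Z$. By Proposition~\ref{prop:density}, these quotients are integers. So the derivatives of order $n$ are constant integers, and $d_P$ is a polynomial on $\mathcal U$.

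Let $g\in GL_n(\R)$ be close to the identity. The field $\xi\mapsto b^{g\varphi}(g\xi)$ has the form \eqref{eq:deform} with coefficients $b_\gamma\circ g$. It is thus $\varphi$-covariant and close to $b^\varphi$, so $p^{g\varphi}(g\,\cdot)$ and $p^\varphi$ have the same trace. A change of variables gives
\[ d_P(g\varphi)=\det(g)\,d_P(\varphi). \]
As a polynomial identity, this holds for all $g$. Taking diagonal matrices and permutation matrices for $g$, we see that $d_P$ is multilinear and alternating in the rows of $\varphi$. It is therefore a linear combination of the $n\times n$ minors of $\varphi$. The coefficients are derivatives of order $n$, hence integers. This gives $[P]\in\ext\Gamma_0$.

Uniqueness holds because, for every finitely generated subgroup, the minors are linearly independent on any nonempty open set. Homotopy invariance and additivity now follow from Lemma~\ref{lem:germ}.

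For (i), note that $(DbD^{-1})_{B\gamma}=b_\gamma\circ B^{-1}$. Hence
\[ (DbD^{-1})^\varphi(B\xi)_{B\alpha,B\beta}=b^{B^{-1}\varphi B}(\xi)_{\alpha,\beta}, \]
and so $d_{DPD^{-1}}(\varphi)=|\det B|\det_{B^{-1}\varphi B}[P]=\det_\varphi B_*[P]$. For (ii), take $b=P$ and $\Gamma_0=\Z^n$. Then $[P]\in\Z\omega$, and the coefficient is $d_P(\iota)=\tau(P^\iota)$.
\end{proof}

\section{The Balian--Low theorem}\label{sec:blt}

In this section we suppose that $\cW(\Psi,A)$ is a Riesz basis with $L$ generators, and that all $\widehat{\psi_l}$ lie in $C_c^\infty(\R^n\setminus\{0\})$. Put $Y=Y_\Psi$ and $T=Y^\infty$. Let $P$ be the orthogonal projection onto the closed span of the ranges of $D^jY$, $j<0$.

\begin{lemma}\label{lem:lowpass}
The projection $P$ belongs to $\cC$.
\end{lemma}

\begin{proof}
Let $S_j=D^jYY^*D^{-j}\in\cA$. Put $S=\sum_jS_j=TT^*$ and $S_-=\sum_{j<0}S_j$. There is a constant $c$ such that $S_j$ acts only on, and maps only into, the shells $\Omega_m$ with $|m-j|\le c$. The operator $Q=S_-S^{-1}=T\one_{\{j<0\}}T^{-1}$ is an idempotent with the same range as $P$.

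Given $\delta>0$, choose a polynomial $q$ with $\|S^{-1}-q(S)\|<\delta$. Let $\rho\in C_c^\infty(\R^n)$ satisfy $0\le\rho\le1$ and equal $1$ near $0$. Since $S$ changes the index of a shell by at most $2c$, we have $(S-S_-)q(S)\rho=0$ if the support of $\rho$ is small enough. For the same reason, $S_-q(S)(1-\rho)$ is a finite sum of terms $S_{j_0}\cdots S_{j_m}(1-\rho)$ with scalar coefficients, so it lies in $\cA$. Now
\[ Q-\rho-S_-q(S)(1-\rho)=-(S-S_-)\big(S^{-1}-q(S)\big)\rho+S_-\big(S^{-1}-q(S)\big)(1-\rho) \]
has norm at most $2\|S\|\delta$. Thus $Q\in\cC$. As $Q$ has closed range, $P=\one_{(0,\infty)}(QQ^*)$ is a continuous function of $QQ^*$ that vanishes at $0$.
\end{proof}

\begin{theorem}\label{thm:blt}
If $\cW(\Psi,A)$ is a Riesz basis with $L$ well-localized generators, then $L\omega=0$ in $H(A)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:approx} we may assume that we are in the situation above. The operator $Y^*Y$ is multiplication by the smooth periodic matrix
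\[ \mathsf G(\xi)=\sum_{k\in\Z^n}\widehat\Psi(\xi+k)^*\,\widehat\Psi(\xi+k), \]
where $\widehat\Psi$ is a row vector. This matrix is invertible everywhere, because $Y$ is bounded below. So the projection onto the range of $Y$ is $R=Y\mathsf G^{-1}Y^*\in\cA(\Z^n)$, and
\[ \tau(R^\iota)=\int_{\R^n}\widehat\Psi\,\mathsf G^{-1}\widehat\Psi^*=\int_{\R^n/\Z^n}\operatorname{tr}(\mathsf G^{-1}\mathsf G)=L. \]
Theorem~\ref{thm:class} gives $[R]=L\omega$.

By the Riesz basis property, $1-P$ is bounded below on the range of $R$. The same lower bound holds for $1-tP$ when $0\le t\le1$. The range projections of $(1-tP)R$ therefore form a norm-continuous path in $\cC$. It starts at $R$. It ends at $DPD^{-1}-P$, since the range of $DPD^{-1}$ is the sum of the ranges of $P$ and $R$. By Theorem~\ref{thm:class},
\[ L\omega=[DPD^{-1}]-[P]=(B_*-1)[P].\qedhere \]
\end{proof}

\section{Existence of localized wavelet bases}\label{sec:existence}

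We now turn to the converse. Let $G=\sum_jB^j\Q^n$ be the rational span of $\Gamma$, which is dense in $\R^n$.

\subsection{Smooth scissors congruence}

Consider a sequence $x=(x_k)$ in $\cB(G)$, with $x_k=\sum_gh_{g,k}V_g$. We call $x$ \emph{tame} if the following two conditions hold:
\begin{enumerate}
\item Only finitely many $g$ occur, and all $h_{g,k}$ are supported in one compact set.
\item There are a compact null set $Z$ and bounded, locally constant functions $h_g$ on $\R^n\setminus Z$ such that, on each compact subset of $\R^n\setminus Z$, we have $h_{g,k}=h_g$ for all large $k$.
\end{enumerate}
We then put $x_\infty=\sum_gh_gV_g$. Relations between tame sequences are only required to hold for large $k$. Tame sequences form a $*$-algebra that is stable under multiplication by each $V_g$, and $x\mapsto x_\infty$ is a $*$-homomorphism. Since $Z$ is compact and null,
\begin{equation}\label{eq:support}
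 \limsup_{k\to\infty}|\supp h_{g,k}|\le|\{h_g\ne0\}|.
\end{equation}

A \emph{tile} is a tame sequence $p$ of projections such that $p_\infty=\one_S$ for a set $S$ of positive measure, called its \emph{shape}. A \emph{congruence} from a tile $p$ to a tile $q$ is a tame sequence $v$ with
\[ v^*v=p,\qquad vv^*=q,\qquad v_\infty=\sum_g\one_{S_g}V_g, \]
where, up to null sets, the sets $g^{-1}S_g$ partition the shape of $p$ and the sets $S_g$ partition the shape of $q$.

Congruences can be composed, inverted and added orthogonally. Every tile $p$ is congruent to $V_gpV_g^*$, so any two tiles can be moved to orthogonal positions. The congruence classes $\langle p\rangle$ thus form a commutative semigroup $\cS$ under orthogonal sum. The next argument is that of Cuntz \cite{Cu} for purely infinite algebras.

\begin{lemma}\label{lem:group}
The semigroup $\cS$ is a group.
\end{lemma}

\begin{proof}
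Let $p$ and $q$ be tiles. By tameness there is a closed ball $O$ with $\one_Op_k=\one_O$ for large $k$, so that $p\ge\one_O$. Also, $q\le\one_K$ for some ball $K$. Since $B^{-1}$ is contracting and $G$ is dense, there is a $g$ such that $gK\subseteq O$ and $|gK|<|O|$. Then $p-V_gqV_g^*$ is a tile. Hence for all $x,y\in\cS$ there is a $z\in\cS$ with $x=y+z$. A nonempty commutative semigroup with this property is a group.
\end{proof}

Fix smooth functions $m_k\ge0$ on $\R$, supported in $[-1/k,1+1/k]$, with $\sum_{i\in\Z}m_k(t+i)^2=1$. Call $(\gamma_1,\dots,\gamma_n)\in G^n$ a \emph{frame} if it is a basis of $\R^n$. Given a frame, let $\Lambda$ be the lattice it generates. For $c\in\R^n$, put $g_k(c+\sum_it_i\gamma_i)=\prod_im_k(t_i)$. Multiplication by $g_k$ is an isometry
\[ J_k\colon L^2(\R^n/\Lambda)\to L^2(\R^n),\qquad\text{with}\quad J_kJ_k^*=\sum_{\lambda\in\Lambda}g_kU_\lambda g_k. \]
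So $JJ^*$ is a tile, whose shape is the parallelepiped $c+\sum_i[0,1]\gamma_i$. We call it the \emph{standard tile} of that parallelepiped. For large $k$ it dominates $\one_O$ for any given compact subset $O$ of the interior.

If $J'$ comes from another fundamental parallelepiped of $\Lambda$, then $J'J^*$ is a congruence. Hence the class of the standard tile depends only on $\Lambda$. We denote it by $\langle\Lambda\rangle$ or $\langle\gamma_1,\dots,\gamma_n\rangle$. Conjugating by $D$ shows that $\langle B\Lambda\rangle=\langle\Lambda\rangle$.

\begin{lemma}\label{lem:additive}
If $(\gamma_1,\gamma_2,\dots,\gamma_n)$ and $(\gamma_1',\gamma_2,\dots,\gamma_n)$ are frames with the same orientation, then
\[ \langle\gamma_1+\gamma_1',\gamma_2,\dots,\gamma_n\rangle=\langle\gamma_1,\gamma_2,\dots,\gamma_n\rangle+\langle\gamma_1',\gamma_2,\dots,\gamma_n\rangle. \]
\end{lemma}

\begin{proof}
Denote the lattices on the right by $\Lambda_1,\Lambda_2$ and the one on the left by $\Lambda_3$. Let $t$ be a linear functional that vanishes on $\gamma_2,\dots,\gamma_n$, with $\alpha=t(\gamma_1)>0$ and $\alpha'=t(\gamma_1')>0$. Put $\eta=\min(\alpha,\alpha')/3$. Choose smooth paths $u_k\colon\R\to U(2)$ that equal the coordinate flip on $(-\infty,-1/k]$ and the identity on $[1/k,\infty)$.

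Given $f_i\in L^2(\R^n/\Lambda_i)$ for $i=1,2$, define $f$ on the slab $-\eta<t\le\alpha+\alpha'-\eta$ as follows. Put $f=f_1$ where $\eta\le t\le\alpha-\eta$, and $f=f_2$ where $t\ge\alpha+\eta$. On the rest of the slab, put
\[ \begin{pmatrix}f(\xi)\\ f(\xi+\gamma_1)\end{pmatrix}=u_k(t(\xi))\begin{pmatrix}f_1(\xi)\\ f_2(\xi+\gamma_1)\end{pmatrix},\qquad|t(\xi)|<\eta. \]
Extend $f$ to be $\Lambda_3$-periodic. This defines a unitary operator $W_k\colon(f_1,f_2)\mapsto f$.

Where $-\eta<t(\xi)\le-1/k$, the formula reads $f(\xi+\gamma_1)=f_1(\xi+\gamma_1)$ and $f(\xi+\gamma_1+\gamma_1')=f_2(\xi+\gamma_1+\gamma_1')$. Where $1/k\le t(\xi)<\eta$, it reads $f(\xi)=f_1(\xi)$ and $f(\xi+\gamma_1)=f_2(\xi+\gamma_1)$. So the pieces of the definition fit together smoothly. Locally, $f$ is a combination of $G$-translates of $f_1$ and $f_2$ with smooth coefficients. These coefficients equal $0$ or $1$ outside shrinking neighbourhoods of a locally finite family of hyperplanes, and in the limit $W_k$ is a piecewise translation.

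Let $J^{(1)},J^{(2)},J^{(3)}$ be the isometries of standard tiles for the three lattices, the first two with disjoint shapes. Then $f\mapsto J^{(3)}W(J^{(1)*}f,J^{(2)*}f)$ is the required congruence.
\end{proof}

\begin{proposition}\label{prop:torsion}
If $\omega$ has finite order in $H(A)$, then $\langle\Z^n\rangle$ has finite order in $\cS$.
\end{proposition}

\begin{proof}
Suppose that $\langle\Z^n\rangle$ has infinite order. Then there is a homomorphism $\chi\colon\cS\to\Q$ with $\chi\langle\Z^n\rangle=1$. For a frame $\boldsymbol\gamma$, put $f(\boldsymbol\gamma)=\sgn(\det\boldsymbol\gamma)\,\chi\langle\boldsymbol\gamma\rangle$. This function is antisymmetric and odd in each entry, and it satisfies $f(B\boldsymbol\gamma)=\sgn(\det B)f(\boldsymbol\gamma)$. We claim that it extends uniquely to a $\Q$-multilinear form on $G^n$.

Fix all entries but one, and let $\Pi$ be the hyperplane they span. Lemma~\ref{lem:additive} and oddness give $f(u+u')=f(u)+f(u')$ whenever $u,u',u+u'\in G\setminus\Pi$. Suppose that $u_1,\dots,u_m\in G\setminus\Pi$ have sum $0$. Choose $u\in G$ such that $u$ and all $u+u_1+\dots+u_i$ lie outside $\Pi$. Telescoping then gives $\sum_if(u_i)=0$. As $G\setminus\Pi$ generates $G$, the function $f$ agrees in each entry with an additive, hence $\Q$-linear, map on $G$.

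Let $G_0\supseteq\Q^n$ be a finite-dimensional subspace of $G$. Finitely many nonzero real polynomials on a rational vector space are simultaneously nonzero at some point. So we can choose bases $\mathbf b_1,\dots,\mathbf b_n$ of $G_0$ such that $\mathbf b_1\times\dots\times\mathbf b_n$ consists of frames. Let $F$ be the multilinear form on $G_0^n$ that agrees with $f$ on this set. Given a frame $\boldsymbol\gamma\in G_0^n$, we can likewise choose bases $\mathbf c_1,\dots,\mathbf c_n$ such that all the sets
\[ \mathbf c_1\times\dots\times\mathbf c_s\times\mathbf b_{s+1}\times\dots\times\mathbf b_n,\qquad \{\gamma_1\}\times\dots\times\{\gamma_s\}\times\mathbf c_{s+1}\times\dots\times\mathbf c_n, \]
for $0\le s\le n$, consist of frames. Linearity in one entry at a time shows that $f=F$ on each of these sets in turn. Thus $f(\boldsymbol\gamma)=F(\boldsymbol\gamma)$. The extension to $G_0^n$ is clearly unique, so the extensions for different $G_0$ are compatible. This proves the claim.

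By uniqueness, the extension is alternating and satisfies $F(B\boldsymbol\gamma)=\sgn(\det B)F(\boldsymbol\gamma)$. It therefore defines a homomorphism $H(A)\to\Q$ that sends $\omega$ to $1$. So $\omega$ has infinite order.
\end{proof}

The next lemma supplies a tile whose dilates decompose $L^2(\R^n)$.

\begin{lemma}\label{lem:w}
There is a tile $w$ in $\cA(G)$ with the following properties:
\begin{enumerate}
\item $\langle w\rangle=0$.
\item The projections $D^jwD^{-j}$, $j\in\Z$, are mutually orthogonal and have sum $1$.
\item $w$ annihilates the functions supported in a fixed neighbourhood of $0$.
\item $w\ge\one_{K\cup(-K)}$ for a closed cube $K$ of side $2$ with $0\notin K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In dimension one, let $p_i$ be the standard tile of $[-i,i]$, and put $p_0=0$. For large $k$ we have $\one_{[-i+1/2,\,i-1/2]}\le p_i\le\one_{[-i-1/2,\,i+1/2]}$, so these projections increase with $i$. For $R\in\N$, put
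\[ P^R=\sum_{\mathbf i\in\N^n,\ |\mathbf i|\le R}(p_{i_1}-p_{i_1-1})\otimes\dots\otimes(p_{i_n}-p_{i_n-1}). \]
The summands are mutually orthogonal tiles with rational translations. Moreover, $P^R\ge p_{i_1}\otimes\dots\otimes p_{i_n}$ whenever $|\mathbf i|\le R$. Hence $P^R$ lies between the indicator functions of the balls of radii $R-2\sqrt n$ and $R+\sqrt n$.

Choose $\delta>0$ with $(1+\delta)\overline\Omega\subseteq(1-\delta)B\Omega$. Choose $s\in\N$ so large that the set $s\big((1-\delta)B\Omega\setminus(1+\delta)\overline\Omega\big)$, which is symmetric, contains a closed cube $K$ of side $2$. Taking $R$ large and applying a rational linear change of variables, we obtain a tile $P$ with
\[ \one_{s(1-\delta)\Omega}\le P\le\one_{s(1+\delta)\Omega}. \]
Then $P\le DPD^{-1}$, and we put $w=DPD^{-1}-P$. Properties (iii) and (iv) are clear. Property (ii) holds because $D^jPD^{-j}$ increases strongly from $0$ to $1$. Finally, $\langle w\rangle+\langle P\rangle=\langle DPD^{-1}\rangle=\langle P\rangle$, so (i) follows from Lemma~\ref{lem:group}.
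\end{proof}

\subsection{An orthonormal basis with few irrational translations}

Let $z$ be the centre of the cube $K$ in Lemma~\ref{lem:w}, and put
\[ O_\pm=\pm z+(-\tfrac14,\tfrac14)^n,\qquad O=\bigcup_{j\in\Z}B^j(O_+\cup O_-). \]
By (ii) and (iv) of that lemma, the sets $B^jO_\pm$ are pairwise disjoint. We label the last two components of $E^L$ by $+$ and $-$.

\begin{proposition}\label{prop:almost}
Suppose that $\omega$ has finite order in $H(A)$. Then there are $L\ge3$ and a finite set $\Sigma\subseteq G$ with the following property. For every $\varepsilon>0$ there is an elementary operator $T_0\colon E^L\to L^2(\R^n)$ such that:
\begin{enumerate}
\item $T=T_0^\infty$ is unitary.
\item $Tc=D^jc_{j,\pm}$ on $B^jO_\pm$, for all $j\in\Z$ and all $c$.
\item $T_0=Y+X$, where $Y$ is rational and $Xc=\sum_sh_sU_{\gamma_s}c_{l_s}$ is elementary. Here $l_s\le L-2$ and $\gamma_s\in\Sigma+\Q^n$, each $h_s$ vanishes on $O$, and $\sum_s|\supp h_s|<\varepsilon$.
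\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:torsion}, there is an $L\ge3$ with $L\langle\Z^n\rangle=0$. Let $J_\pm J_\pm^*$ be the standard tiles of the unit cubes centred at $\pm z$, and put $w'=w-J_+J_+^*-J_-J_-^*$. This is a tile, and
\[ \langle w'\rangle=-2\langle\Z^n\rangle=(L-2)\langle\Z^n\rangle. \]
Let $e=\sum_{l=1}^{L-2}J_lJ_l^*$ be the sum of the standard tiles of $L-2$ disjoint closed unit cubes. There is then a congruence $v$ from $e$ to $w'$.

Write $v=\sum_my_m$ with $y_m\in\cA(G)D^m$, and set
\[ u=\sum_mD^{-m}y_m\in\cA(G). \]
Uniqueness of coefficients gives
\[ w'y_m=y_m,\qquad\sum_my_m^*y_{m+j}=\delta_{j,0}\,e,\qquad\sum_my_my_{m-j}^*=\delta_{j,0}\,w'. \]
Also, $w'D^iw'=0$ for $i\ne0$. It follows that
\begin{equation}\label{eq:orthogonal}
 u^*D^ju=\delta_{j,0}\,e,\qquad\sum_jD^juu^*D^{-j}=\sum_jD^jw'D^{-j}.
\end{equation}
The second identity is checked on functions with compact support in $\R^n\setminus\{0\}$, for which the sums are finite.

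Since $\one_Ow'=0$ and $BO=O$, the coefficients of $u$ vanish on $O$. They also vanish near $0$. Let $\Sigma$ be the finite set of translations that occur in $u$. Then $u_\infty=\sum_{\gamma\in\Sigma}\one_{S_\gamma}U_\gamma$, where the sets $S_\gamma-\gamma$ partition the shape of $e$ up to a null set.

Fix $\varepsilon>0$. Choose finitely many disjoint closed cubes $C_i$ with rational side lengths in the interior of the shape of $e$, covering it up to a set of measure less than $\varepsilon$. By tameness we can choose them so that, for large $k$, the operator $u_k$ acts on functions supported in a fixed neighbourhood of $C_i$ as a single translation $U_{\sigma_i}$, with $\sigma_i\in\Sigma$. Let $I_iI_i^*$ be the standard tile of $C_i$. The translation $U_{-\sigma_i}$ acts on the periodic functions that form the domain of $I_i$. So
\[ \Theta=1-\sum_iI_iI_i^*+\sum_iI_iU_{-\sigma_i}I_i^* \]
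is a unitary operator that commutes with $e$. Hence \eqref{eq:orthogonal} remains true with $u\Theta$ in place of $u$. We have
\begin{equation}\label{eq:split}
 u\Theta=\sum_iU_{\sigma_i}I_iU_{-\sigma_i}I_i^*+u\Big(1-\sum_iI_iI_i^*\Big).
\end{equation}

The first sum in \eqref{eq:split} involves only rational translations. Indeed, if $I_i$ is multiplication by $g$ and $\Lambda\subseteq\Q^n$ is the lattice of $C_i$, then its $i$-th term is $\sum_{\lambda\in\Lambda}g(\cdot-\sigma_i)U_\lambda g$. The second term of \eqref{eq:split} is tame. Its translations lie in $\Sigma+\Q^n$, and its coefficients vanish on $O$. Its limit is $u_\infty$ restricted to the complement of $\bigcup_iC_i$. By \eqref{eq:support}, the supports of its coefficients have total measure less than $\varepsilon$ once $k$ is large.

Fix such a $k$, and define
\[ T_0c=\sum_{l=1}^{L-2}u\Theta J_lc_l+J_+c_++J_-c_-. \]
Property (i) follows from \eqref{eq:orthogonal} and Lemma~\ref{lem:w}(ii). For (ii), note that $J_\pm$ is multiplication by a function equal to $1$ on $O_\pm$, and that all other contributions to $Tc$ vanish there. Property (iii) follows from \eqref{eq:split}. Here we use that the ranges of the $J_l$ have disjoint supports, so composing with them does not increase the total measure of the supports.
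\end{proof}

\subsection{Removing the irrational translations}

At scale $j$, a rational operator can translate by any vector in $B^j\Q^n$. We will produce the translations in $X$ by passing through several scales. The set $O$, on which $T$ is trivial, provides room for the intermediate steps.

\begin{theorem}\label{thm:existence}
If $\omega$ has finite order in $H(A)$, then there is a Riesz basis $\cW(\Psi,A)$ with $\Psi$ finite and $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$ for all $\psi\in\Psi$.
\end{theorem}

\begin{proof}
Let $L$ and $\Sigma$ be as in Proposition~\ref{prop:almost}. By Lemma~\ref{lem:rational}, it suffices to find a rational operator $\widetilde T_0$ such that $\widetilde T_0^\infty$ is invertible. If $\Sigma\subseteq\Q^n$, we can take $\widetilde T_0=T_0$. Otherwise we proceed in four steps.

\emph{Step 1: Reserving space.} For $j\ne0$, call $\mu\in B^j\Q^n$ a \emph{jump of level $j$} if it lies in the open set $O_+-B^jO_+$ or in its negative $O_--B^jO_-$. Since $B^j\Q^n$ is dense, every sufficiently small element of $B^j\Q^n$ is a sum of two jumps of level $j$. Every element of $B^j\Q^n$ is a positive integer multiple of a small one. So for each $\sigma\in\Sigma\setminus\Q^n$ we can fix jumps with
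\[ \sigma\in\mu_{\sigma,1}+\dots+\mu_{\sigma,\ell(\sigma)}+\Q^n. \]

For each of these finitely many jumps $\mu=\mu_{\sigma,i}$, say of level $j$, choose a closed cube $K_{\sigma,i}\subseteq B^jO_\pm$ with $K_{\sigma,i}+\mu\subseteq O_\pm$. The equation $B^{-j}\xi=\xi+\mu$ has only one solution. So by taking generic centres and a small common side length $s_0$, we can make all the sets $B^{-j}K_{\sigma,i}$ and $K_{\sigma,i}+\mu$ pairwise disjoint.

Apply Proposition~\ref{prop:almost} with $\varepsilon=(s_0/4)^n$. We move the terms of $X$ with $\gamma_s\in\Q^n$ into $Y$.

\emph{Step 2: Choosing routes.} Split each $h_s$ by a smooth partition of unity subordinate to the open cubes of side $2\eta$ centred at the points of $\eta\Z^n$. As $\sum_s|\supp h_s|<\varepsilon$, the number of nonzero terms is less than $\varepsilon\eta^{-n}$ when $\eta$ is small. For small $\eta$, each $K_{\sigma,i}$ contains at least $\varepsilon\eta^{-n}$ disjoint open cubes of side $3\eta$. We can thus give each term its own cube of side $3\eta$ in every $K_{\sigma,i}$.

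Consider one term $X'c=hU_\gamma c_l$. Here $\gamma\in\sigma+\Q^n$, and $\supp h$ lies in an open cube $b$ of side $2\eta$. Put $m=2\ell(\sigma)$ and $b_0=b-\gamma$. Define cubes $b_i=b_{i-1}+\lambda_i$ for $1\le i\le m+1$ as follows:
\begin{itemize}
\item $\lambda_{2i-1}\in\Q^n$ is chosen so that $b_{2i-1}$ lies in the cube assigned to $X'$ in $K_{\sigma,i}$, for $1\le i\le\ell(\sigma)$;
\item $\lambda_{2i}=\mu_{\sigma,i}$, for $1\le i\le\ell(\sigma)$;
\item $\lambda_{m+1}=\gamma-\lambda_1-\dots-\lambda_m$, which lies in $\Q^n$ and gives $b_{m+1}=b$.
\end{itemize}
For $1\le i\le m$, let $j_i$ be the level of the jump $\lambda_{i+1}$ if $i$ is odd, and let $j_i=0$ if $i$ is even. Then
\begin{equation}\label{eq:route}
 b_i\subseteq B^{j_i}O_\pm\quad\text{for one choice of sign},\qquad\lambda_{i+1}\in B^{j_i}\Q^n.
\end{equation}
By construction, the sets $B^jb_i$ are pairwise disjoint subsets of $O$, as $j$ runs through $\Z$, $i$ through $1,\dots,m$, and $X'$ through the terms of $X$.

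For $1\le i\le m$, choose $\theta_i\in C_c^\infty(b_i)$ equal to $1$ on the corresponding translate of $\supp h$, and put $\theta_{m+1}=h$. Define
\[ Z'c=\theta_1U_{\lambda_1}c_l,\qquad N_i'=\theta_{i+1}U_{\lambda_{i+1}}\quad(1\le i\le m). \]
Then $Z'$ is rational, $N_i'=N_i'\one_{b_i}$, and
\begin{equation}\label{eq:factor}
 N_m'\cdots N_1'Z'=X'.
\end{equation}

\emph{Step 3: The rational operator.} Let $Z$ be the sum of the operators $Z'$ over all terms $X'$. Let $N$ be the sum of $D^jN_i'D^{-j}$ over all terms, all $i$ and all $j\in\Z$. This sum converges strongly, because a compact subset of $\R^n\setminus\{0\}$ meets only finitely many of its dilates. Put
\[ \widetilde T=T-X^\infty+Z^\infty-NT. \]
By \eqref{eq:route} and Proposition~\ref{prop:almost}(ii),
\[ D^jN_i'D^{-j}Tc=D^{j+j_i}\Big[(\theta_{i+1}\circ B^{j_i})\,U_{B^{-j_i}\lambda_{i+1}}\,c_{j+j_i,\pm}\Big], \]
and $B^{-j_i}\lambda_{i+1}\in\Q^n$. Hence $NT=Y_1^\infty$ for a rational operator $Y_1$. So $\widetilde T=\widetilde T_0^\infty$, where $\widetilde T_0=Y+Z-Y_1$ is rational.

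\emph{Step 4: Invertibility.} The operator $N$ maps $L^2(B^jb_i)$ into $L^2(B^jb_{i+1})$ for $i<m$. It maps $L^2(B^jb_m)$ to functions that vanish on $O$. It annihilates every function that vanishes on all the sets $B^jb_i$ with $1\le i\le m$. Consequently $N$ is nilpotent and $NX^\infty=0$. By \eqref{eq:factor},
\[ (1-N)^{-1}Z^\infty=\sum_{i\ge0}N^iZ^\infty=F+X^\infty, \]
where $F$ collects the intermediate steps. The range of $F$ lies in $L^2(O)$, and $F$ vanishes on the components labelled $\pm$. It follows that
\[ \widetilde T=(1-N)(T-X^\infty)+(1-N)(F+X^\infty)=(1-N)\,T\,(1+T^{-1}F). \]
By Proposition~\ref{prop:almost}(ii), the operator $T^{-1}=T^*$ maps $L^2(O)$ into the components labelled $\pm$. Hence $(T^{-1}F)^2=0$. All three factors of $\widetilde T$ are therefore invertible.
\end{proof}

Together with Proposition~\ref{prop:approx} and Theorem~\ref{thm:blt}, this proves Theorem~\ref{thm:main}.

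\section{Admissible dilations}\label{sec:examples}

We end by evaluating the criterion in several cases, which together give Theorem~\ref{thm:examples}. Since $\ext\Gamma$ is torsion-free and $G=\Gamma\otimes\Q$, the matrix $A$ is admissible if and only if
\begin{equation}\label{eq:criterion}
 \omega\in(B_*-1)\ext G,
\end{equation}
where the exterior power is taken over $\Q$. Write $s=\sgn(\det A)$.

\subsection{Diagonal matrices}

\begin{proposition}\label{prop:diagonal}
An expansive matrix $A=\diag(a_1,\dots,a_n)$ is admissible if and only if all $a_i$ are algebraic and $a_1'\cdots a_n'\ne s$ for all Galois conjugates $a_i'$ of $a_i$.
\end{proposition}

\begin{proof}
We have $G=\bigoplus_i\Q[a_i^{\pm1}]e_i$. So the algebra $R=\bigotimes_i\Q[a_i^{\pm1}]$ is a direct summand of $\ext G$, and both it and its natural complement are invariant under $B_*$. The class $\omega$ is the unit of $R$, and $B_*$ acts on $R$ as multiplication by $y=s\,a_1\otimes\dots\otimes a_n$. Hence \eqref{eq:criterion} says that $y-1$ is invertible in $R$.

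By the Nullstellensatz, this holds if and only if no homomorphism $R\to\C$ sends $y$ to $1$. Such a homomorphism sends an algebraic $a_i$ to an arbitrary conjugate, and a transcendental $a_i$ to an arbitrary nonzero number. The result follows.
\end{proof}

\begin{example}
Let $a>1$. In the plane, $aI$ is admissible if and only if $a$ is algebraic and $1/a$ is not a conjugate of $a$. Thus $\sqrt2\,I$ is admissible, while $(2+\sqrt3)I$ is not.

The conjugate of the golden ratio $\phi$ is $-1/\phi$. We have $\phi^i(-1/\phi)^{n-i}=1$ exactly when $n=2i$ with $i$ even. So $\phi I$ is admissible in $\R^n$ if and only if $4\nmid n$.
\end{example}

\subsection{General matrices}

\begin{proposition}
Suppose that the eigenvalues of the expansive matrix $A$ are algebraic, and that no product of $n$ Galois conjugates of eigenvalues, with repetitions allowed, equals $s$. Then $A$ is admissible. This applies to every real matrix that is similar to a rational expansive matrix.
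\end{proposition}

\begin{proof}
There is a polynomial $q\in\Q[x]$ with $q(B)=0$ whose roots are conjugates of eigenvalues of $A$. So $G$ is finite-dimensional over $\Q$, and the eigenvalues of $B$ on $G\otimes_\Q\C$ are roots of $q$. By hypothesis, $B_*-1$ is then invertible on $\ext G$. If $A$ is similar to a rational expansive matrix, all conjugates of its eigenvalues have modulus greater than $1$, so the hypothesis holds.
\end{proof}

\begin{proposition}
An expansive matrix whose entries are algebraically independent over $\Q$ is not admissible. In particular, almost every expansive matrix is inadmissible.
\end{proposition}

\begin{proof}
Suppose that $\sum_iq_i(B)e_i=0$ for Laurent polynomials $q_i$ with rational coefficients. By algebraic independence, the same relation holds for every invertible matrix in place of $B$. Taking scalar matrices gives $q_i=0$. Hence the vectors $B^je_i$ form a basis of $G$ over $\Q$.

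Put $B_0=\diag(s,1,\dots,1)$, and define a linear map $\varphi\colon G\to\Q^n$ by $\varphi(B^je_i)=B_0^je_i$. Then $\varphi B=B_0\varphi$, so $\det_\varphi\circ B_*=\det_\varphi$. Since $\det_\varphi\omega=1$, condition \eqref{eq:criterion} fails.
\end{proof}

\begin{example}
For a real number $d>1$, let
\[ A=\begin{pmatrix}0&d/(d-1)\\ 1-d&0\end{pmatrix}. \]
Then $A^2=-dI$, so $A$ is expansive, and $\det A=d$. We have $Be_1=\frac{d}{d-1}e_2$ and $B^{-1}e_1=-\frac1{d-1}e_2$. Hence $e_2=Be_1+B^{-1}e_1$, and
\[ \omega=e_1\wedge Be_1+e_1\wedge B^{-1}e_1=(B_*-1)(B^{-1}e_1\wedge e_1). \]
So $A$ is admissible for every $d>1$. If $d$ is transcendental, Proposition~\ref{prop:diagonal} shows that $A^2$ is not admissible.
\end{example}

\end{document}
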